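\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\unit}{\operatorname{unit}}
\newcommand{\excess}{\operatorname{excess}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Tight Bounds on the Waste of Best Fit, First Fit, and Random Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that items with sizes uniform in $\{1,\ldots,k-2\}$ are packed online into bins of capacity $k$. It has been known since the 1990s that Best Fit (Kenyon, Rabani, and Sinclair), and also First Fit and Random Fit (Albers and Mitzenmacher), keep their expected waste bounded however many items arrive. How that bound grows with $k$ has remained open.

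We show that the long-run expected waste is $\Theta(k^2\log^{1.5}k)$ for Best Fit, $\Theta(k^3)$ for First Fit, and $k^{k/2}e^{\pm O(k)}$ for Random Fit. No Any Fit algorithm beats Best Fit by more than a constant factor. We also show that, on $n$ items uniform in $\{1,\ldots,k-1\}$, Best Fit has expected waste $\Theta(\sqrt n\log^{0.75}k)$ once $n\ge k^2\log k$.
\end{abstract}

\section{Introduction}

Best Fit and First Fit are the two standard algorithms for online bin packing. Each opens a new bin only when the arriving item fits in no existing bin. Otherwise, Best Fit uses the fullest bin with enough room, and First Fit uses the oldest one. A third rule, Random Fit \cite{AM}, chooses uniformly among the bins with enough room. On random inputs these algorithms are compared by their \defn{waste} $W_n$, which is the empty space in the packing after $n$ items, measured in bins.

\paragraph{Background on average-case bin packing.}
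For sizes uniform in $[0,1]$, the expected waste is $\Theta(\sqrt n\log^{0.75}n)$ for Best Fit \cite{Shor,LS,RT} and $\Theta(n^{2/3})$ for First Fit \cite{Shor,CJSW97}. Coffman et al.~\cite{CCG} showed that integer sizes behave quite differently. In their model $U\{j,k\}$, bins have capacity $k$ and sizes are independent and uniform in $\{1,\ldots,j\}$.

The distribution $U\{k-1,k\}$ is symmetric, and the waste grows like $\sqrt n$. For large $n$ it is $\Theta(\sqrt{nk})$ for First Fit \cite{CJSW97} and $O(\sqrt n\log k)$ for Best Fit \cite{CCG}. For most smaller values of $j$, experiments indicate that both algorithms have linear waste, and for Best Fit this has been proved in several cases \cite{CJSW93,KM}; see the overview in \cite{SS}. The case $j=k-2$ is a notable exception.

\begin{theorem}[\cite{KRS,AM}]
Fix $k\ge3$. Under $U\{k-2,k\}$, each of Best Fit, First Fit, and Random Fit satisfies $\sup_n\E[W_n]<\infty$.
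\label{thm:old}
\end{theorem}

The proofs of Theorem \ref{thm:old} establish drift conditions for a high-dimensional Markov chain, treating $k$ as a constant. To our knowledge, no bound polynomial in $k$ has been proved for either Best Fit or First Fit, and the order of growth has not been determined for any of the three algorithms.

\paragraph{The difficulty: items of size one.}
Under $U\{k-2,k\}$, each size $s$ is as likely as its complement $k-s$, except for $s=1$. The items of size $1$ have no natural partners, so they can fill leftover space, and they are the only reason that the waste stays bounded. But they supply only about $1/k^2$ of a bin per step. They can also do harm, since a bin that takes one may no longer fit the item that would have completed it. The classical comparison with a matching process \cite{Shor} charges such an item for a whole bin's gap, and so gives only a linear bound.

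\paragraph{This paper: three algorithms, three orders of growth.}
We determine the dependence on $k$. An \defn{Any Fit} algorithm is an online, possibly randomized, algorithm that never opens a bin for an item that fits in an existing one. Throughout the paper, $k$ is at least a sufficiently large constant, and all implied constants are absolute.

\begin{theorem}
Under $U\{k-2,k\}$, Best Fit has $\E[W_n]=O(k^2\log^{1.5}k)$ for all $n$. Every Any Fit algorithm has $\E[W_n]=\Omega(k^2\log^{1.5}k)$ for all $n\ge k^5$.
\label{thm:bf}
\end{theorem}

\begin{theorem}
Under $U\{k-2,k\}$, First Fit has $\E[W_n]=O(k^3)$ for all $n$, and $\E[W_n]=\Omega(k^3)$ for all $n\ge k^5$.
\label{thm:ff}
\end{theorem}

\begin{theorem}
Under $U\{k-2,k\}$, Random Fit has $\E[W_n]\le k^{k/2}e^{O(k)}$ for all $n$, and $\E[W_n]\ge k^{k/2}e^{-O(k)}$ for all $n\ge k^k$.
\label{thm:rf}
\end{theorem}

The first two theorems are tight up to constant factors. The third is tight up to a factor $e^{O(k)}$, and it shows that Random Fit admits no bound that is even exponential in $k$. None of our proofs uses Theorem \ref{thm:old}.

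The analysis of Best Fit also gives the exact power of the logarithm in the symmetric case.

\begin{theorem}
Under $U\{k-1,k\}$, Best Fit has $\E[W_n]=\Theta(\sqrt n\log^{0.75}k)$ for all $n\ge k^2\log k$.
\label{thm:sym}
\end{theorem}

\paragraph{Surplus versus slack.}
Plot each item by its arrival time and by the smaller of $s$ and $k-s$, and color it according to whether it is small or large. We prove that the waste of Best Fit is always bounded by the largest color imbalance under a monotone path, among the last $u$ items, \emph{minus} the volume of the size-$1$ items among them, for some $u$. The imbalance is of order $\sqrt u\log^{0.75}k$, and the volume is about $u/k^2$. The difference peaks at $u\approx k^4\log^{1.5}k$, where it is of order $k^2\log^{1.5}k$. Braverman and Kuszmaul \cite{BK} obtain their $\Theta(x\log^{1.5}x)$ bound for linear probing by weighing path surplus against free slots in this way. We use that technique, together with the path surplus theorem stated below.

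\paragraph{Paper outline.}
Section \ref{sec:prelims} sets up notation and tools. Section \ref{sec:surplus} bounds the surplus of a sequence of integer-sized items. Section \ref{sec:bf} relates surplus to waste and proves Theorems \ref{thm:bf} and \ref{thm:sym}. Sections \ref{sec:ff} and \ref{sec:rf} treat First Fit and Random Fit.

\section{Preliminaries and Background}\label{sec:prelims}

\paragraph{Items and bins.}
Item $i$ arrives at step $i$ and has size $s_i\in\{1,\ldots,k-1\}$. The \defn{level} of a bin is the total size of its items, and its \defn{gap} is $k$ minus its level. If $B_t$ bins have been opened after step $t$, then $W_t=B_t-\sum_{i\le t}s_i/k$. When convenient, we extend the input to steps $i\le0$ with independent dummy items that are never packed.

An item is \defn{small}, \defn{half}, or \defn{large} if its size is less than, equal to, or greater than $k/2$. Its \defn{sign} $\sigma_i$ is then $+1$, $0$, or $-1$, respectively, and its \defn{type} is $g_i=\min(s_i,k-s_i)$. Items of size $1$ are \defn{unit items}. We write $K=\lceil k/2\rceil-1$ for the largest small size, and $p=1/(k-2)$.

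A size distribution $\pi$ is \defn{$\eps$-tilted}, for $\eps\ge0$, if $\pi_s=\pi_{k-s}$ for $2\le s\le k-2$ and $\pi_1-\pi_{k-1}=\eps$. So $U\{k-1,k\}$ is $0$-tilted and $U\{k-2,k\}$ is $p$-tilted. For a set $I$ of items, let $H(I)$ be the number of large items plus half the number of half items, and let
\[
V(I)=H(I)-\sum_{i\in I}\frac{s_i}{k}=-\sum_{i\in I}\frac{\sigma_ig_i}{k}.
\]
Under an $\eps$-tilted distribution, each item contributes $-\eps/k$ to $V$ in expectation. The contents of a bin always satisfy $H\le1$, and we call $1-H$ the \defn{excess} of the bin.

\begin{lemma}
Under any Any Fit algorithm, the levels of two distinct bins sum to more than $k$. In particular, at most one bin has gap at least $k/2$. Moreover, let $I=(t,n]$, and let $\excess(I)\ge0$ be the total excess after step $n$ of the bins opened during $I$. Then
\begin{equation}
B_n-B_t\ge H(I)+\excess(I)-1,\qquad\text{so}\qquad W_n\ge W_t+V(I)+\excess(I)-1.
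\label{eq:excess}
\end{equation}
\label{lem:anyfit}
\end{lemma}
\begin{proof}
The first item of the newer bin did not fit in the older one, which proves the first claim. It follows that at most one bin opened before $I$ receives a half or large item during $I$. The bins opened during $I$ therefore have total $H$-value at least $H(I)-1$.
\end{proof}

\paragraph{The path surplus theorem.}
Place independent rate-$1$ Poisson processes of blue and red points in $[0,m]^2$. Let $\Pi(m)$ be the expected maximum, over monotone paths from $(0,0)$ to $(m,m)$, of the number of blue points minus the number of red points beneath the path.

\begin{theorem}[{\cite[Section 3]{BK}}]
For $m\ge2$, we have $\Pi(m)=\Theta(m\log^{0.75}m)$.
\label{thm:path}
\end{theorem}

By Hall's theorem, this is a form of the classical bound for the upright matching problem of Karp, Luby, and Marchetti-Spaccamela \cite{KLM}. In that form, the lower bound is due to Shor \cite{Shor}, and the upper bound to Leighton and Shor \cite{LS} and Rhee and Talagrand \cite{RT}.

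\paragraph{Probabilistic tools.}
We use the following standard facts.
\begin{enumerate}
\item[(T1)] \emph{Tail comparison} \cite[Lemma 4.6]{LT}. Let $X$ and $Z$ be random vectors, each with independent symmetric coordinates. If $C\ge1$ and $\Pr[|X_c|>u]\le C\Pr[|Z_c|>u]$ for all $c$ and all $u>0$, then $\E\|X\|\le C\,\E\|Z\|$ for every seminorm.
\item[(T2)] \emph{Kingman's bound} \cite{Kingman}. A random walk started at $0$, with i.i.d.\ steps of mean $-\mu<0$ and variance $v^2$, has expected supremum at most $v^2/(2\mu)$.
\item[(T3)] \emph{Bounded differences}. A function of $N$ independent items that changes by $O(1)$ when one item is changed has variance $O(N)$ (Efron--Stein). The same holds for a function of a Poisson process of total intensity $N$ that changes by $O(1)$ when one point is added \cite[Theorem 18.7]{LP}.
\item[(T4)] If $X$ is a sum of $\ell$ i.i.d.\ symmetric $\{0,\pm1\}$ variables, each nonzero with probability $q\ge1/\ell$, then $\E|X|\ge\sqrt{\ell q}/2$. This follows from H\"older's inequality, since $\E X^2=\ell q$ and $\E X^4\le4(\ell q)^2$.
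\end{enumerate}

Two of our upper bounds look backwards from the present, as in Loynes's analysis of queues \cite{Loynes}, and cut the past into blocks. The next lemma combines the blocks.

\begin{lemma}
Let $X_1,X_2,\ldots$ be i.i.d.\ with mean at most $-\mu<0$ and variance at most $v^2$. Let $Y_1,Y_2,\ldots\ge0$ be identically distributed with $\E[Y_j^2]\le v^2$. Then
\[
\E\Big[\sup_{j\ge1}\,(X_1+\cdots+X_{j-1}+Y_j)\Big]\le v+2v^2/\mu .
\]
\label{lem:blocks}
\end{lemma}
\begin{proof}
By (T2), $\E\sup_j\sum_{i<j}(X_i+\mu/2)\le v^2/\mu$. Also,
\[
\E\sup_j\big(Y_j-(j-1)\mu/2\big)\le\sum_{i\ge0}\E\max(0,Y_1-i\mu/2)\le\E[Y_1]+\E[Y_1^2]/\mu .
\]
Adding the two bounds proves the lemma.
\end{proof}

\section{The Surplus of an Item Sequence}\label{sec:surplus}

Let $I$ be an interval of steps and let $G\subseteq\{2,\ldots,K\}$. A \defn{staircase} is a nondecreasing sequence $(t_g)_{g\in G}$ of integers. It \defn{covers} item $i\in I$ if $g_i\in G$ and $i\le t_{g_i}$. Its \defn{surplus} is the sum of the signs of the items that it covers. Let $S_G(I)$ be the largest absolute surplus of any staircase, and write $S(I)$ when $G=\{2,\ldots,K\}$. The goal of this section is the following estimate.

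\begin{proposition}
Let $I$ consist of $N\ge k^2\log k$ steps.
\begin{enumerate}
\item[(a)] Under any tilted distribution, $\E[S(I)]=O(\sqrt N\log^{0.75}k)$.
\item[(b)] Under $U\{k-2,k\}$ or $U\{k-1,k\}$, and with $G=\{g:k/3<g\le K\}$, we have $\E[S_G(I)]=\Omega(\sqrt N\log^{0.75}k)$.
\end{enumerate}
\label{prop:surplus}
\end{proposition}

We first move Theorem \ref{thm:path} to a grid. For an $m\times m$ array $x$, define the seminorm
\[
\|x\|=\max_{0\le t_1\le\cdots\le t_m\le m}\Big|\sum_{g=1}^m\sum_{a\le t_g}x_{a,g}\Big| .
\]

\begin{lemma}
Let $m$ be sufficiently large. If $X$ has independent symmetric entries with $\Pr[|X_c|>u]\le2e^{-u^2/2}$ for all $u>0$, then $\E\|X\|=O(m\log^{0.75}m)$. If $R$ has independent uniform $\pm1$ entries, then $\E\|R\|=\Omega(m\log^{0.75}m)$.
\label{lem:grid}
\end{lemma}
\begin{proof}
For a constant $\lambda\in(0,1]$, let $Z^\lambda$ have independent entries, each a difference of two independent Poisson variables of mean $\lambda$. Cutting a square of side $m\sqrt\lambda$ into $m^2$ cells, and using the symmetry between the colors, gives
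\begin{equation}
\E\|Z^\lambda\|\le2\,\Pi(m\sqrt\lambda)\le C\sqrt\lambda\,m\log^{0.75}m
\label{eq:Zup}
\end{equation}
for an absolute constant $C$. For $u>0$ and $j=\lfloor u\rfloor+1$, we have
\begin{equation}
\Pr[|Z^\lambda_c|>u]\ge e^{-2}\lambda^j/j!.
\label{eq:tail}
\end{equation}
Taking $\lambda=1$ shows that $2e^{-u^2/2}=O(\Pr[|Z^1_c|>u])$. The first claim now follows from (T1) and \eqref{eq:Zup}.

For the second claim, note that every monotone path in $[0,m]^2$ lies in one of at most $4^m$ chains of $2m-1$ unit cells. By a Chernoff bound and a union bound, the largest number of points in any such chain has expectation $O(m)$. Hence
\[
\E\|Z^1\|\ge\Pi(m)-O(m)\ge c\,m\log^{0.75}m
\]
for an absolute constant $c>0$. Fix $\lambda$ so that $2C\sqrt\lambda\le c/2$, and fix an integer $J$ with $(J-2)!\ge2e^{2+1/\lambda}$. Write $Z^1=Z'+Z''$, where $Z'$ is obtained by clipping each entry to $[-J,J]$. By (T1), $\E\|Z'\|\le J\,\E\|R\|$. With $j$ as above,
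\[
\Pr[|Z''_c|>2u]\le\frac{2}{(J+2j-2)!}\le\frac{2}{(J-2)!\,j!\,j!}\le\frac{e^{-2}\lambda^j}{j!},
\]
where the last step uses $\lambda^{-j}/j!\le e^{1/\lambda}$. By \eqref{eq:tail} and (T1), $\E\|Z''\|\le2\,\E\|Z^\lambda\|\le\frac c2m\log^{0.75}m$. It follows that $J\,\E\|R\|\ge\frac c2m\log^{0.75}m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surplus}]
(a) If type $g\in\{2,\ldots,K\}$ has probability $q_g$, split it at random into $\lceil kq_g\rceil$ equally likely consecutive subtypes. This only enlarges the set of staircases. After adding empty subtypes, there are $m=2k$ subtypes, each of probability at most $1/k$. Cut $I$ into $m$ slabs of at most $N/k$ consecutive steps. A \defn{cell} consists of the items with a given subtype in a given slab. Let $\nu$ be the largest number of items in any cell. Since $N/k^2\ge\log k$, a Chernoff bound and a union bound give $\E[\nu]=O(N/k^2)$.

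Condition on the subtypes of all items. The signs of the items in the cells are then independent and uniform. By Lemma \ref{lem:grid}, staircases that respect the slab boundaries contribute $O(\sqrt\nu\,m\log^{0.75}m)$ in expectation. Any other staircase differs from one of these by a prefix of one cell for each subtype. By Hoeffding's maximal inequality and a union bound, the largest absolute prefix sum in any cell has expectation $O(\sqrt{\nu\log m})$. These prefixes thus add $O(m\sqrt{\nu\log m})$. Taking expectations over $\nu$ proves (a).

(b) Let $m=|G|=\Theta(k)$, and take $m$ consecutive slabs of $\lfloor N/m\rfloor$ steps from the start of $I$. Let $X$ be the array of sums of signs, indexed by slab and type, so that $S_G(I)\ge\|X\|$. Given the types, the entries of $X$ are independent and symmetric. So $X$ is distributed as $(R_c|X_c|)_c$, with $R$ independent of $X$. The quantity $\E|X_c|$ does not depend on $c$, and it is $\Omega(\sqrt N/k)$ by (T4). By Jensen's inequality and Lemma \ref{lem:grid},
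\[
\E\|X\|\ge\E|X_c|\cdot\E\|R\|=\Omega(\sqrt N\log^{0.75}k).\qedhere
\]
\end{proof}

\section{Analysis of Best Fit}\label{sec:bf}

\subsection{Upper Bound for Best Fit}

The main step is a deterministic inequality in which the unit items appear only with a favorable sign. Let $\unit(I)$ be the number of items in $I$ of size $1$, minus the number of size $k-1$.

\begin{lemma}[From Waste to Surplus]
For every input sequence and every $n$, there is a step $\tau\in[0,n]$ such that Best Fit satisfies
\[
W_n\le3+\tfrac32S((\tau,n])-\frac{\unit((\tau,n])}{k}.
\]
\label{lem:bf}
\end{lemma}
\begin{proof}
Let $\gamma_i$ be the gap of the bin that receives item $i$, just before it does so, with $\gamma_i=k$ for a new bin. Say that item $i$ \defn{crosses} $g$ if $s_i\le g<\gamma_i$. If this happens, then by the Best Fit rule no bin has gap exactly $g$ just before step $i$.

We build a staircase backwards in time. Set $t_{K+1}=n$. For $g=K,K-1,\ldots,1$, let $t_g$ be the last step $i\le t_{g+1}$ whose item crosses $g$, or $0$ if there is none. Let $\tau=t_1$. The staircase has the following property:
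\begin{equation}
\text{if item $i$ is small, } s_i\le h\le\min(\gamma_i,K+1),\text{ and } i\le t_h,\text{ then } i\le t_{s_i}.
\label{eq:star}
\end{equation}
Indeed, such an item crosses every $g$ with $s_i\le g<h$. For each of these, $i\le t_{g+1}$ implies $i\le t_g$.

Give each item $i\in(\tau,n]$ a weight $w_i$. A small item has weight $\mathbf 1[i\le t_{g_i}]$, a large item has weight $\mathbf 1[i>t_{g_i}]$, and a half item has weight $1/2$. Consider the bins that are either non-full after step $\tau$ or opened during $(\tau,n]$. We claim that, with at most three exceptions, each of them receives weight at least $1$ during $(\tau,n]$.
\begin{itemize}
\item \emph{The bin exists after step $\tau$.} We make exceptions of the bin containing item $\tau$ and of the bin, if any, with gap at least $k/2$. Any other such bin has the same gap $g\in[1,K]$ just before and just after step $\tau$. No bin has gap $g$ just before step $t_g\ge\tau\ge1$, so this bin receives an item during $(\tau,t_g)$. The first such item has weight $1$, by \eqref{eq:star} with $h=g$.
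\item \emph{The bin is opened by a small item.} That item has weight $1$, by \eqref{eq:star} with $h=K+1$.
\item \emph{The bin is opened by a large item $i$ of type $g$.} If $i>t_g$, then this item has weight $1$. Otherwise $i<t_g$, because item $t_g$ is small. The bin has gap $g$ after step $i$, so it receives a second item before step $t_g$. That item has weight $1$, by \eqref{eq:star} with $h=g$.
\item \emph{The bin is opened by a half item.} Its gap is then $K+1$. If its second item is a half item, the total weight is $1$. If its second item is small, that item has weight $1$ by \eqref{eq:star}. At most one such bin has no second item, and it is the third exception.
\end{itemize}
At most $\sum_{i\le\tau}s_i/k$ bins are full after step $\tau$. The claim therefore gives
\[
W_n\le3+\sum_{\tau<i\le n}\Big(w_i-\frac{s_i}k\Big).
\]
A half item contributes $0$ to the sum, and any other item contributes $\sigma_i(\mathbf 1[i\le t_{g_i}]-g_i/k)$. Since $i>\tau=t_1$, the items of type $1$ contribute exactly $-\unit((\tau,n])/k$. For types $2,\ldots,K$, the indicator terms sum to at most $S((\tau,n])$. Finally, $g_i=\sum_{h=1}^K\mathbf 1[g_i\ge h]$, and for each $h$ some staircase covers exactly the items with types in $[\max(h,2),K]$. So the remaining terms sum to at most $(K/k)S((\tau,n])\le\frac12S((\tau,n])$.
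\end{proof}

We can now bound the expected waste, and the bound holds for all tilted distributions.

\begin{proposition}
Under an $\eps$-tilted distribution, Best Fit has $\E[W_n]=O(\sqrt n\log^{0.75}k)$ for $n\ge k^2\log k$. If $\eps>0$, then also $\E[W_n]=O(\eps^{-1}k\log^{1.5}k)$ for all $n$.
\label{prop:bfup}
\end{proposition}
\begin{proof}
The function $S$ is subadditive over consecutive intervals. If $J$ is a suffix of $I$, then $S(J)\le2S(I)$, because the items of $J$ covered by a staircase form the difference of two covered sets in $I$. Let
\[
Y(I)=3S(I)+\max_J\big(-\unit(J)/k\big),
\]
where $J$ ranges over the suffixes of $I$, including the empty one. If $|I|=N\ge k^2\log k$, then Proposition \ref{prop:surplus}, (T3), and Doob's maximal inequality give $\E[Y(I)^2]=O(N\log^{1.5}k)$. Lemma \ref{lem:bf} shows that $W_n\le3+Y([1,n])$, which proves the first claim.

For the second claim, let $N=\lceil C(k/\eps)^2\log^{1.5}k\rceil$ for a large constant $C$. Define blocks $I_j=(n-jN,n-(j-1)N]$, and set
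\[
X_j=\tfrac32S(I_j)-\unit(I_j)/k,\qquad Y_j=Y(I_j).
\]
The interval $(\tau,n]$ consists of $I_1,\ldots,I_{j-1}$ and a suffix of $I_j$, for some $j$. Hence $W_n\le3+\sup_j(X_1+\cdots+X_{j-1}+Y_j)$. By the choice of $N$,
\[
\E[X_j]\le O(\sqrt N\log^{0.75}k)-\frac{\eps N}{k}\le-\frac{\eps N}{2k},
\]
and $\Var(X_j)=O(N)$ by (T3). Apply Lemma \ref{lem:blocks} with $\mu=\eps N/(2k)$ and $v=O(\sqrt N\log^{0.75}k)$. Both $v$ and $v^2/\mu$ are $O(\eps^{-1}k\log^{1.5}k)$.
\end{proof}

\subsection{Lower Bound for Any Fit Algorithms}

We adapt Shor's argument \cite{Shor}, which looks at sizes between $k/3$ and $2k/3$. The additional point is that the argument can start from an arbitrary packing. Existing waste can absorb some of the surplus, but it absorbs less than it costs.

\begin{proposition}
Consider $U\{k-2,k\}$, with $\eps=p$, or $U\{k-1,k\}$, with $\eps=0$. For $k^2\log k\le N\le n$, every Any Fit algorithm satisfies
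\[
\E[W_n]\ge\Omega(\sqrt N\log^{0.75}k)-\eps N/k-1.
\]
\label{prop:bflow}
\end{proposition}
\begin{proof}
Let $I=(n-N,n]$ and $G=\{g:k/3<g\le K\}$. Let $S^+$ be the largest (signed) surplus of a staircase on $I$ and $G$. By symmetry, $\E[S^+]\ge\E[S_G(I)]/2$. A \defn{middle item} is an item whose size is in $G$. A bin opened during $I$ becomes \defn{spoiled} the first time that it holds a middle item and no large item. Let $F$ be the number of bins spoiled by step $n$.

We first show that
\begin{equation}
S^+\le3W_{n-N}+2F.
\label{eq:spoiled}
\end{equation}
Fix a staircase, and consider the middle items that it covers. At most $3W_{n-N}$ of them go into bins opened before $I$, and at most $2F$ go into bins that are ever spoiled. Any other covered middle item $i$ joins an earlier large item $j\in I$. Since the two fit together, $g_j\ge g_i$, and so $j<i\le t_{g_i}\le t_{g_j}$. Thus $j$ is covered too. A large item shares its bin with at most one middle item, so \eqref{eq:spoiled} follows.

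Next we show that spoiled bins create excess. Give a spoiled bin \defn{score} $0$ if it holds a large item. Otherwise, give it score $1$ if its level is at least $k/2$, and score $1/2$ if not. A newly spoiled bin has score at least $1/2$, and scores $0$ and $1$ never change. Suppose that a bin has score $1/2$ and level $h$. By Lemma \ref{lem:anyfit}, all other bins have gap less than $h$, so any item with size in $[h,k-h]$ must go into this bin. The sizes $h,\ldots,K$ raise the score to $1$. The sizes $k-K,\ldots,k-h$, which have the same total probability, lower it to $0$. No other size lowers it.

The score of each spoiled bin is therefore a submartingale, and the expected total score after step $n$ is at least $\E[F]/2$. A bin with positive score holds no large item and at most one half item, so its excess is at least $1/2$. Hence
\[
\E[\excess(I)]\ge\tfrac14\E[F]\ge\tfrac18\E[S^+]-\tfrac38\E[W_{n-N}].
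\]
Substituting into \eqref{eq:excess} gives $\E[W_n]\ge\frac58\E[W_{n-N}]+\frac18\E[S^+]-\eps N/k-1$. Proposition \ref{prop:surplus}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bf} and \ref{thm:sym}]
The upper bounds are Proposition \ref{prop:bfup} with $\eps=p$ and $\eps=0$. For the lower bound in Theorem \ref{thm:sym}, take $N=n$ in Proposition \ref{prop:bflow}. For Theorem \ref{thm:bf}, take $N=\lceil\eta k^4\log^{1.5}k\rceil\le k^5$. This gives
\[
\E[W_n]\ge\big(\Omega(\sqrt\eta)-O(\eta)\big)k^2\log^{1.5}k-1,
\]
and we choose $\eta$ to be a small positive constant.
\end{proof}

\section{Analysis of First Fit}\label{sec:ff}

For the rest of the paper, the distribution is $U\{k-2,k\}$.

\subsection{Upper Bound for First Fit}

Under First Fit, a unit item goes to the oldest non-full bin. If that bin is young, then there is little waste. If it is old, then the unit item does not disturb the young bins, and we can compare those with a matching process. Such comparisons go back to \cite{Shor,CJSW97}. Ours differs in that each bin is available for only a limited time.

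We work in continuous time. Let items $n,n-1,n-2,\ldots$ be the points, read backwards from time $0$, of a Poisson process in which each size arrives at rate $1$. The \defn{age} of a bin is the time since it was opened, and a new bin has age $0$. Set $A=4k^2$.

\paragraph{The token queue.}
Fix a time interval $J$. Each large item of type $g$ that arrives at a time $u\in J$ issues a \defn{token} of type $g$, which is \defn{valid} during $[u+A,u+2A]$. Each item in $J$ with size $s\in[2,K]$ is a \defn{request}. A request takes the oldest valid untaken token of type at least $s$. If there is no such token, the request is \defn{lost}. Let $\Lambda(J)$ be the number of lost requests.

\begin{lemma}
Deleting one token or one request changes the number of lost requests by at most $1$.
\label{lem:lip}
\end{lemma}
\begin{proof}
Compare two runs whose sets of untaken tokens differ by one extra token. They treat a request identically unless the richer run takes the extra token. In that case, either the poorer run takes another token, which becomes the new extra token, or it loses the request, and the runs agree from then on. This handles the deletion of a token. Deleting a request either removes one loss or leaves one extra token.
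\end{proof}

\begin{lemma}
If $J$ has length $A^2$, then $\E[\Lambda(J)]\le2kA$.
\label{lem:loss}
\end{lemma}
\begin{proof}
The expected number of requests in the first $A$ units of time is at most $KA$. For the rest of $J$, position each token at the time when it becomes valid. The tokens of each type then form a rate-$1$ Poisson process, independent of the requests, and we reveal them only as needed.

At time $t$ we maintain a pointer $x_g\in[t-A,t]$ for each type $g\in[2,K]$. The valid untaken tokens of type $g$ are exactly those in $(x_g,t]$, and nothing after $x_g$ has been revealed. Initially $x_g=t$. Between requests, $x_g$ is pushed forward only to keep it at least $t-A$. To serve a request of size $s$, we increase a parameter $y$, revealing the tokens in $(x_g,y]$ for all $g\ge s$, until we find a token or reach $y=t$. We then replace $x_g$ by $\max(x_g,y)$ for all $g\ge s$.

Let $\Delta$ be the total distance that the pointers move during this request. By memorylessness, $\Delta$ is distributed as the minimum of a mean-$1$ exponential variable and $L=\sum_{g\ge s}(t-x_g)$. So the request is lost with probability $q_s=e^{-L}$, and we have $\E[\Delta]=1-q_s$ and $\E[\Delta^2]\le2$.

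Let $z_g=x_g-(t-A)\in[0,A]$, and consider the potential $\Phi=\sum_gz_g^2$. Between requests, $\Phi$ has derivative $-2\sum_gz_g$. A request of size $s$ moves pointers only up to $y\le x_s+\Delta$, so it increases $\Phi$ by at most $2\Delta(z_s+\Delta)$. Since $A-z_s\le L$ and $2Le^{-L}\le1$, the expected increase is at most
\[
2z_s(1-q_s)+4=2z_s-2Aq_s+2(A-z_s)q_s+4\le2z_s-2Aq_s+5.
\]
Summing over $s$, the drift of $\Phi$ is at most $5K-2A\sum_sq_s$, and $\sum_sq_s$ is the rate of losses. As $0\le\Phi\le KA^2$, the expected number of losses is at most $(KA^2+5KA^2)/(2A)=3KA$. In total, $\E[\Lambda(J)]\le4KA\le2kA$.
\end{proof}

Call a unit item \defn{bad} if First Fit places it in a bin of age at most $2A$.

\begin{lemma}[From Waste to Losses]
Let $J$ be an interval of length at most $A^2$ during which First Fit is running and no bad item arrives. Then the waste increases during $J$ by at most $\Lambda(J)+V(J)+A+1$.
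\label{lem:ffcompare}
\end{lemma}
\begin{proof}
Let $a$ be the number of large items in $J$ that do not open a bin. Let $d$ be the number of large items in $J$ that open a bin which receives its second item within $J$, at age less than $A$. Delete the tokens of these $a+d$ items. By Lemma \ref{lem:lip}, the resulting \defn{reduced queue} loses at most $\Lambda(J)+a+d$ requests.

We claim that every valid untaken token of the reduced queue corresponds to a bin holding only its large item. This is true when the token becomes valid, because of the deletions. Suppose that the claim has held so far, and that First Fit places an item in the bin of such a token. The item is small, and it is not a unit item because it would then be bad. So it is a request. An older valid untaken token of a sufficient type would give an older bin with enough room, which First Fit would have preferred. The request therefore takes this very token, and the claim is preserved.

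By the claim, any request that First Fit places in a bin of age less than $A$ is lost in the reduced queue. Of these requests, $d$ are second items in bins opened by large items. So at most $\Lambda(J)+a$ requests either open a bin, or become the second item of a bin that was opened by a half item less than $A$ time earlier.

We now count the bins opened during $J$. None is opened by a unit item. The number opened by large items is the number of large items minus $a$. At most $\Lambda(J)+a$ are accounted for by the requests just described. Each remaining bin is opened by a half item, and it either receives a second half item during $J$, or holds a single item for time $A$ or until the end of $J$. By Lemma \ref{lem:anyfit}, at most $A+1$ bins are of the latter kind. So at most $H(J)+\Lambda(J)+A+1$ bins are opened. Subtracting the volume of the items in $J$ proves the lemma.
\end{proof}

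\begin{proof}[Proof of the upper bound in Theorem \ref{thm:ff}]
Let $I_j=(-jA^2,-(j-1)A^2]$. Let $R_j$ be the largest number of arrivals in a window $[u-2A,u]$ with $u\in I_j$. Let $V_j^*\ge0$ be the largest value of $V$ on a suffix of $I_j$. Define
\[
X_j=\Lambda(I_j)+V(I_j)+A+1,\qquad Y_j=\Lambda(I_j)+2R_j+V_j^*+A+1.
\]
Let $\tau$ be the arrival time of the last bad item, or a time just before item $1$ arrives if there is no bad item. Suppose that $\tau\in I_j$. All bins of age greater than $2A$ are full at time $\tau$, so the waste at that time is at most $R_j$. Let $J$ be the part of $I_j$ after $\tau$. From time $\tau$ on, the token queue for $I_j$ differs from the queue for $J$ by at most $R_j$ extra tokens. Hence $\Lambda(J)\le\Lambda(I_j)+R_j$ by Lemma \ref{lem:lip}. Applying Lemma \ref{lem:ffcompare} to $J,I_{j-1},\ldots,I_1$ gives
\[
W_n\le X_1+\cdots+X_{j-1}+Y_j.
\]

We have $\E[V(I_j)]=-A^2/k=-4kA$, so $\E[X_j]\le-kA$ by Lemma \ref{lem:loss}. By (T3) and Lemma \ref{lem:lip}, $\Var(X_j)$ and $\Var(\Lambda(I_j))$ are $O(kA^2)$. Doob's inequality gives $\E[(V_j^*)^2]=O(kA^2)$. Finally, $R_j$ is bounded by the maximum of $O(A)$ Poisson variables of mean at most $4kA$, so $\E[R_j^2]=O((kA)^2+A\cdot kA)$. Lemma \ref{lem:blocks} therefore applies with $\mu=kA$ and $v=O(kA)$, and it gives $\E[W_n]=O(kA)=O(k^3)$.
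\end{proof}

\subsection{Lower Bound for First Fit}

Call a bin \defn{mixed} if it holds at least three items, or if it holds exactly two items and is not full. A mixed bin stays mixed. Let $M_t$ be the number of items in mixed bins after step $t$. The next lemma, which we also use for Random Fit, says that an algorithm with little waste must almost always form perfect pairs.

\begin{lemma}[Mixing Is Rare]
Consider any Any Fit algorithm. Suppose that $w\ge1$, that $n\ge2k^2w$, and that $\E[W_n]\le w$. Then for every integer $1\le\ell\le k^2w$, there is a step $t$ such that
\[
\E[M_{t+\ell}-M_t]\le10\ell/k,\qquad\E[W_t]\le6w,\qquad\E[W_{t+\ell}]\le6w.
\]
\label{lem:mix}
\end{lemma}
\begin{proof}
Let $N$ be a multiple of $\ell$ in $[k^2w,2k^2w]$, and let $I=(n-N,n]$. By \eqref{eq:excess}, every $t\in[n-N,n]$ has $\E[W_t]\le w+Np/k+1\le6w$.

Let $c_1(t)$, $c_2(t)$, and $c_3(t)$ count the bins with one item, the non-full bins with two items, and the bins with at least three items. Let $e(t)=t-2B_t+c_1(t)$, which is the number of items that are third or later in their bins. Then $M_t=e(t)+2c_3(t)+2c_2(t)$, and $c_3$ increases only when $e$ does. Also, $c_1(n)+c_2(n)\le kW_n$. Therefore
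\begin{align*}
M_n-M_{n-N}&\le3\big(e(n)-e(n-N)\big)+2c_2(n)\\
&\le3\big(N-2(B_n-B_{n-N})\big)+3kW_n\\
&\le3\big(N-2H(I)+2\big)+3kW_n,
\end{align*}
where the last step uses \eqref{eq:excess}. Now $N-2H(I)=\sum_{i\in I}\sigma_i$ has mean $pN$. So $\E[M_n-M_{n-N}]\le3pN+6+3kw\le10N/k$. Cut $I$ into intervals of length $\ell$ and average.
\end{proof}

Let $Q_g(t)$ be the number of bins that hold a single item, of size $k-g$, after step $t$. For a vector $x$ indexed by types, define $\TV(x)=\sum_{k/3<g<K}|x_g-x_{g+1}|$. While mixing is rare, the coordinates of $Q$ move almost like independent random walks. On the other hand, the First Fit rule forces $Q$ to be nearly monotone in $g$.

\begin{lemma}
For every step $t$ and every $1\le\lambda\le k/2$, First Fit satisfies
\[
\E[\TV(Q(t))]=O\big(\lambda\,\E[W_t]/k+k^2/\lambda\big).
\]
\label{lem:tv}
\end{lemma}
\begin{proof}
For $2\le g\le K$, consider the newest bin that contains an item of size at most $g$ after step $t$. Let $\beta_g$ be the step at which it was opened, with $\beta_g=0$ if there is no such bin. Then $a_g=t-\beta_g$ is nonincreasing in $g$. Let $N_g(u)$ be the number of items of size $k-g$ among the last $u$ items. We claim that
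\begin{equation}
N_g(a_g)-1\le Q_g(t)\le N_g(a_g).
\label{eq:QN}
\end{equation}
A bin counted by $Q_g(t)$ must have been opened after step $\beta_g$. Otherwise, First Fit would not have put an item of size at most $g$ into the bin opened at step $\beta_g$. Conversely, consider an item of size $k-g$ that arrives after step $\beta_g$. If it opens a bin, then it stays alone, by the definition of $\beta_g$. If not, it joins a bin of level at most $g$. That bin was opened by step $\beta_g$, and had gap greater than $k/2$ just after that step. By Lemma \ref{lem:anyfit} there is at most one such bin, and it has room for only one large item. This proves \eqref{eq:QN}.

Let $\alpha=\lambda/k\le1/2$, and let $\xi_g=1+\sup_{u\ge0}(|N_g(u)-pu|-\alpha pu)$. Applying (T2) once for each sign gives $\E[\xi_g]\le1+1/\alpha$. By \eqref{eq:QN}, we have $|Q_g-pa_g|\le\alpha pa_g+\xi_g$. Hence
\[
pa_g\le2(Q_g+\xi_g)\qquad\text{and}\qquad|Q_g-pa_g|\le2\alpha Q_g+2\xi_g.
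\]
Note also that $\sum_{g\ge k/4}Q_g\le4W_t$. Since $a$ is nonincreasing, $\TV(pa)$ is at most the average of $pa_g$ over $k/4\le g\le k/3$. This average has expectation $O(\E[W_t]/k+1/\alpha)$. Moreover, $\TV(Q-pa)\le2\sum_{g>k/3}|Q_g-pa_g|$ has expectation $O(\alpha\E[W_t]+k/\alpha)$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:ff}]
Suppose that $n\ge k^5$ and $\E[W_n]\le\delta k^3$. Apply Lemma \ref{lem:mix} with $w=\delta k^3$ and $\ell=\lceil\eta k^3\rceil$ to obtain a step $t$. Here $\delta$ and $\eta$ are small constants chosen below.

Let $D_g$ be the number of items of size $k-g$, minus the number of size $g$, that arrive during $(t,t+\ell]$. By (T4), $\E|D_g-D_{g+1}|=\Omega(\sqrt{\ell/k})$ for $k/3<g<K$. So $\E[\TV(D)]=\Omega(\sqrt\eta\,k^2)$.

At any time, each item is alone in its bin, or belongs to a full bin of two items, or is in a mixed bin. In a full bin of two items, the sizes $g$ and $k-g$ cancel. At most one small item is alone in its bin, and the set of items in mixed bins only grows. It follows that
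\[
\sum_{g=2}^K\big|D_g-\big(Q_g(t+\ell)-Q_g(t)\big)\big|\le2+M_{t+\ell}-M_t.
\]
Thus $\TV(D)\le\TV(Q(t))+\TV(Q(t+\ell))+4+2(M_{t+\ell}-M_t)$. Taking expectations, and using Lemmas \ref{lem:mix} and \ref{lem:tv}, we get
\[
\Omega(\sqrt\eta\,k^2)\le O(\lambda\delta+1/\lambda+\eta)\,k^2+4.
\]
Choose $\eta$ small, then $\lambda$ large, and then $\delta$ small. For large $k$ this is a contradiction.
\end{proof}

\section{Analysis of Random Fit}\label{sec:rf}

Let $T_s$ be the current number of bins with gap at least $s$, so that $T_1/k\le W\le T_1$. If $T_x\ge1$ and $s\ge x$, then Random Fit places an item of size $x$ in a bin with gap at least $s$ with probability $T_s/T_x$. Both of our bounds reflect the fact that typical ratios $T_{s+1}/T_s$ are of order $1/k$.

\subsection{Lower Bound for Random Fit}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:rf}]
Let $r=\lceil9\sqrt k\rceil$, let $m=K-r$, and let $w=(m/80)^m/(13k)=k^{k/2}e^{-O(k)}$. Suppose that $n\ge k^k$ and $\E[W_n]\le w$. Lemma \ref{lem:mix} with $\ell=2$ gives a step $t$ with $\E[M_{t+2}-M_t]\le20/k$ and $\E[W_t]\le6w$. Consider the packing after step $t$.

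Let $\Sigma$ be the sum of $T_{s+1}/T_s$ over the $s\le K$ with $T_s\ge1$. An item of size $s$ that goes into an existing bin with gap greater than $s$ ends up in a mixed bin. So $p\,\E[\Sigma]\le20/k$, and by Markov's inequality, $\Pr[\Sigma>80]\le1/4$.

Now suppose that $T_{m+1}=0$. With probability $(rp)^2$, the next two items both have sizes in $(m,K]$. The first then opens a bin, and the second must join it, which makes the bin mixed. Hence $\Pr[T_{m+1}=0]\le20/(kr^2p^2)\le1/4$.

So, with probability at least $1/2$, we have both $T_{m+1}\ge1$ and $\Sigma\le80$. In that case the AM--GM inequality gives
\[
\frac1{T_1}\le\prod_{s=1}^m\frac{T_{s+1}}{T_s}\le\Big(\frac{80}m\Big)^m.
\]
Thus $\E[W_t]\ge(m/80)^m/(2k)>6w$, a contradiction.
\end{proof}

\subsection{Upper Bound for Random Fit}

For $1\le s\le K+1$, define the \defn{$s$-price} of a bin with gap $\gamma$ to be
\[
f_s(\gamma)=\begin{cases}0&\text{if }s\le\gamma\le K,\\1/2&\text{if }\gamma=k/2,\\1&\text{otherwise.}\end{cases}
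\]
Let $\widetilde T_s$ be the sum of $1-f_s$ over all bins. By Lemma \ref{lem:anyfit}, $T_s-1\le\widetilde T_s\le T_s$ and $\widetilde T_{K+1}\le1/2$. The quantity $W-\widetilde T_s$ is the total $s$-price minus the packed volume, so it changes by at most $2$ per step.

\begin{lemma}
If $2\le s\le K+1$ and $T_{s-1}\ge1$, then the expected change of $W-\widetilde T_s$ in one step is at most
\[
p\Big(-\frac1k+\sum_{x<s}\frac{T_s}{T_x}\Big).
\]
\label{lem:drift}
\end{lemma}
\begin{proof}
Let $w(x)=f_s(k-x)$ for $x\ge s$, and $w(x)=0$ for $x<s$. An item of size $x\ge s$ raises the total price by at most $w(x)$. This is clear if the item opens a bin, or if $w(x)=1$. In the remaining cases, a half item joins a bin of price at least $1/2$, or a large item joins a bin of price $1$.

An item of size $x<s$ does not open a bin. It raises the total price by at most $1$, and only if it joins a bin with gap at least $s$. This has probability $T_s/T_x$. Finally, $w(x)+w(k-x)=1$ for $2\le x\le k-2$, and $w(1)=0$. So the mean of $w(x)-x/k$ is $-p/k$.
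\end{proof}

We combine these quantities into one exponential potential, and use a drift argument in the style of Hajek \cite{Hajek}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rf}]
Define
\[
b_s=2k^3(5k)^{K+1-s},\qquad\Gamma_s=W-\widetilde T_s+b_s,\qquad\theta=\frac1{16k^2},\qquad\Psi=\sum_{s=1}^{K+1}e^{\theta\Gamma_s}.
\]
Call $s$ \defn{active} if $\Gamma_s\ge\max_x\Gamma_x-k^3$. For an active $s$, comparison with $\Gamma_{K+1}$ gives $\widetilde T_s\le b_s-k^3+1/2$, so $T_s\le b_s$. Comparison with $\Gamma_x$, for $x<s$, gives $T_x\ge b_x-b_s-k^3\ge b_x/2$. Therefore
\[
\sum_{x<s}\frac{T_s}{T_x}\le\frac2{5k-1}\le\frac1{2k}.
\]

Suppose that $W>b_1$. Then $T_1>b_1$, so $s=1$ is not active. By Lemma \ref{lem:drift}, each active $\Gamma_s$ has expected change at most $-p/(2k)\le-8\theta$. Since $e^y\le1+y+y^2$ for $|y|\le1$, its term in $\Psi$ is multiplied in expectation by at most $1-8\theta^2+4\theta^2$. After the step, the inactive terms sum to at most $2ke^{-k/16}\Psi\le2\theta^2\Psi$. So the expected new potential is at most $(1-2\theta^2)\Psi$.

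If instead $W\le b_1$, then every $\Gamma_s$ is at most $2b_1$, and the new potential is at most $2ke^{2\theta b_1}$. Writing $\Psi_t$ for the potential after step $t$, we conclude that
\[
\E[\Psi_{t+1}]\le(1-2\theta^2)\,\E[\Psi_t]+2ke^{2\theta b_1}.
\]
By induction, $\E[\Psi_n]\le k\theta^{-2}e^{2\theta b_1}$ for all $n$. Since $W\le\Gamma_{K+1}$, Jensen's inequality gives
\[
\E[W_n]\le2b_1+\theta^{-1}\ln(k\theta^{-2})\le k^{k/2}e^{O(k)}.\qedhere
\]
\end{proof}

\end{document}
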